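\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,dsfont,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\rk}{rk}

\title{Homomesy for the trapezoid and the chain of $V$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, Hopkins, Poznanovi\'c, and Propp used toggleability statistics to establish homomesies for rowmotion on minuscule posets and on root posets of Types A and B. They pointed out that their technique does not reach the trapezoid or the chain of $V$'s. We treat both families. Antichain cardinality is homomesic on every trapezoid under combinatorial, piecewise-linear, and birational rowmotion, which proves a conjecture of Hopkins. The proof attaches to each orbit a linear difference operator all of whose solutions are quasi-periodic. It also gives a twisted periodicity theorem over noncommutative rings. For the chain of $V$'s, we prove the homomesy at the piecewise-linear level and show that its birational lift is false.
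\end{abstract}

\maketitle

\section{Introduction}

\emph{Rowmotion} permutes the set $\J(P)$ of order ideals of a finite poset $P$: it sends $I$ to the ideal generated by $\min(P\setminus I)$. A statistic is \emph{$c$-mesic}, or \emph{homomesic} with average $c$, if its mean on each orbit is $c$~\cite{PR}. The basic example is the \emph{antichain cardinality} $I\mapsto\#\max(I)$, which is $ab/(a+b)$-mesic on the rectangle $[a]\times[b]$.

Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP}, building on~\cite{CHHM,H1,S}, explained many such results by writing the statistic as a constant plus a linear combination of signed toggleability statistics. For antichain cardinality this works on all minuscule posets and on the root posets of Types A and B. It also carries the homomesy to the piecewise-linear and birational versions of rowmotion. The reach of the technique on rectangles, shifted staircases, and these root posets has since been determined by Adenbaum, Daugherty, and Mayers~\cite{ADM}.

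Two families with well-behaved rowmotion are listed in~\cite{DHPP} as lying outside that reach. The first consists of the \emph{trapezoids}
\[T(a,b)\coloneqq\{(i,j)\colon 1\le i\le a,\ i\le j\le a+b-i\},\qquad 1\le a\le b,\]
ordered componentwise. Thus $T(a,b)$ is the shifted shape $(a+b-1,a+b-3,\ldots,b-a+1)$, and $T(a,a)$ is dual to the root poset of Type $B_a$.

\begin{example}\label{ex:intro}
Write the ideals of $T(2,3)$ as strict partitions. The rowmotion orbits are
\[\varnothing\to1\to2\to31\to42\to\varnothing\qquad\text{and}\qquad 3\to41\to32\to4\to21\to3.\]
The antichain cardinalities are $0,1,1,2,2$ and $1,2,1,1,1$, so both averages are $6/5$. Also, each orbit contains exactly two ideals with an odd number of rows. This second coincidence is the one that drives our proof.
\end{example}

Hopkins conjectured that antichain cardinality is homomesic on every trapezoid~\cite[Conjecture~4.9]{H1}, as part of a comparison with the rectangle that he also proposed at the higher levels. The case $a=b$ is covered by toggleability statistics. Dao, Wellman, Yost-Wolff, and Zhang proved the combinatorial statement for $a\le3$~\cite[Corollary~6.5]{DWYZ}. The comparison of orbit structures was settled in~\cite{DWYZ} at the combinatorial level, and by Johnson and Liu~\cite{JL} at the other two levels. We prove the homomesy for all $a$ and $b$.

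\begin{thm}\label{thm:main}
Antichain cardinality on $T(a,b)$ is $ab/(a+b)$-mesic under combinatorial, piecewise-linear, and birational rowmotion, and under all of their rank-permuted variants.
\end{thm}

The second family consists of the \emph{chains of $V$'s}, $V(m)\coloneqq V\times[m]$, where $V=\{A,B,C\}$ has relations $A<B$ and $A<C$. Here the homomesy was known at the combinatorial level~\cite{DHPP,PlR}, and Adenbaum~\cite{Ad} showed that piecewise-linear rowmotion has finite order.

\begin{thm}\label{thm:V}
Antichain cardinality on $V(m)$ is $3m/(m+2)$-mesic under piecewise-linear rowmotion and all of its rank-permuted variants. The corresponding birational statement is false for $m=3$.
\end{thm}

Together with~\cite{DHPP,H1}, these theorems show that piecewise-linear antichain cardinality is $\#P/(\rk(P)+2)$-mesic for four families from Hopkins's survey~\cite{H2}: minuscule posets, root posets of coincidental type, trapezoids, and chains of $V$'s. The birational statement holds for the first three.

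In both proofs, toggleability statistics reduce the problem to one further homomesy, which needs a different idea. For the trapezoid, that homomesy is the determinant of the monodromy of a difference operator. For the chain of $V$'s, it comes from a rotational symmetry.

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:trap} and~\ref{sec:V}, which are independent of each other, prove Theorems~\ref{thm:main} and~\ref{thm:V}. Section~\ref{sec:final} lists some remaining questions.

\section{Background}\label{sec:background}

\subsection{Toggling and rowmotion}

Let $P$ be a finite graded poset. Adjoin a minimum $\hat0$ and a maximum $\hat1$, carrying fixed labels $\alpha$ and $\omega$. In formulas involving labels, cover relations are taken in this enlarged poset. Following~\cite{EP}, the toggle at $p\in P$ replaces the label $\pi(p)$ by
\[\max_{q\lessdot p}\pi(q)+\min_{q\gtrdot p}\pi(q)-\pi(p)\qquad\text{or}\qquad\frac{\sum_{q\lessdot p}\pi(q)}{\pi(p)\sum_{q\gtrdot p}\pi(q)^{-1}}.\]
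The first formula is the \emph{piecewise-linear} (PL) toggle, for real labels. The second is the \emph{birational} toggle, for positive real labels. Rowmotion, written $\Row$, toggles every element once, from top to bottom. For a permutation $\sigma$ of the ranks, the \emph{rank-permuted} variant $\Row_\sigma$ toggles the ranks in the order prescribed by $\sigma$. Combinatorial rowmotion is the PL map with $\alpha=0$ and $\omega=1$, restricted to the indicator functions of the sets $P\setminus I$.

We need a standard form of the recombination method of Einstein and Propp~\cite{EP}.

\begin{lemma}\label{lem:recomb}
For each $\sigma$ there are integers $s_0,\ldots,s_{\rk(P)}$ such that, whenever $(\pi_t)_{t\in\mathbb Z}$ satisfies $\pi_{t+1}=\Row_\sigma(\pi_t)$, the labelings $\pi'_t(p)\coloneqq\pi_{t+s_{\rk(p)}}(p)$ satisfy $\pi'_{t+1}=\Row(\pi'_t)$.
\end{lemma}

\begin{proof}
Put $s_{k+1}=s_k$ if $\Row_\sigma$ toggles rank $k+1$ before rank $k$, and $s_{k+1}=s_k-1$ otherwise. Then the passage from $\pi'_t(p)$ to $\pi'_{t+1}(p)$ uses $\pi'_t$ on the lower covers of $p$ and $\pi'_{t+1}$ on the upper covers.
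\end{proof}

\subsection{The statistics}

Let $\one_p$, $\T^+_p$, and $\T^-_p$ be the indicator functions on $\J(P)$ of the conditions $p\in I$, $p\in\min(P\setminus I)$, and $p\in\max(I)$. Antichain cardinality is $\sum_p\T_p^-$. The \emph{signed toggleability statistic} is $\T_p\coloneqq\T_p^+-\T_p^-$. As in~\cite{DHPP}, we write $\mathsf f\equiv\mathsf g$ if $\mathsf f-\mathsf g$ is a linear combination of the $\T_p$.

These statistics have the following counterparts at the higher levels:
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\mathsf f&1&\one_p&\T_p^+&\T_p^-\\\hline
\mathsf f^{\PL}&\omega-\alpha&\omega-\pi(p)&\pi(p)-\max_{q\lessdot p}\pi(q)&\min_{q\gtrdot p}\pi(q)-\pi(p)\\
\mathsf f^{\B}&\omega/\alpha&\omega/\pi(p)&\pi(p)/\sum_{q\lessdot p}\pi(q)&\big(\pi(p)\sum_{q\gtrdot p}\pi(q)^{-1}\big)^{-1}
\end{array}\]
A linear combination lifts to the same combination of PL statistics, and to the corresponding product of powers of birational statistics. We call $\mathsf f$ \emph{$c$-mesic} at the PL level, respectively the birational level, if every finite orbit $O$ satisfies
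\[\sum_{\pi\in O}\mathsf f^{\PL}(\pi)=c\,(\omega-\alpha)\,\#O,\qquad\text{respectively}\qquad\prod_{\pi\in O}\mathsf f^{\B}(\pi)=(\omega/\alpha)^{c\,\#O}.\]
We use two results from~\cite[\S4]{DHPP}, which go back to~\cite{S} and~\cite{H1}.

\begin{lemma}\label{lem:striker}
Each $\T_p$ is $0$-mesic under every $\Row_\sigma$, at all three levels.
\end{lemma}

\begin{lemma}\label{lem:lift}
Suppose that every element of $P$ covers at most two elements and is covered by at most two elements. Then every linear relation among $1$, the $\one_p$, and the $\T_p^\pm$ on $\J(P)$ also holds for their PL lifts and for the logarithms of their birational lifts.
\end{lemma}

The trapezoid in~\cite{DHPP} is the dual of ours, but this makes no difference. Inverting all labels (or negating them, at the PL level) identifies toggles on $P$ with toggles on its dual. It permutes the maps $\Row_\sigma$ and exchanges $\T_p^+$ with $\T_p^-$.

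\section{The trapezoid}\label{sec:trap}

Throughout this section, $P=T(a,b)$ and $n=a+b$. The box $(i,j)$ lies in row $i$ and column $j$.

\subsection{Rows and columns}

Put $r_i\coloneqq\sum_j\T^-_{i,j}$, $c_j\coloneqq\sum_i\T^-_{i,j}$, and $d_i\coloneqq\T^-_{i,i}$, where boxes outside $P$ contribute $0$. With the convention $\one_{0,0}\coloneqq1$, define
\[\Lambda\coloneqq\sum_{\substack{1\le i\le a\\ a-i\text{ even}}}(\one_{i-1,i-1}-\one_{i,i}).\]
Thus $\Lambda(I)=1$ if the number of nonempty rows of $I$ has parity opposite to that of $a$, and $\Lambda(I)=0$ otherwise.

\begin{lemma}\label{lem:reduce}
We have $c_j\equiv\Lambda$ for $a\le j\le b$, and $r_i+c_{i-1}+c_{n-i}\equiv1$ for $1\le i\le a$. Moreover,
\begin{equation}\label{eq:reduce}
2\sum_{p\in P}\T_p^-\equiv a+(b-a)\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
View $I$ as an ideal of the infinite shifted shape $\{(i,j)\colon1\le i\le j\}$. An addable box outside $P$ is either $(a+1,a+1)$ or $(i,n+1-i)$ with $i\le a$. For $i\le a$, let $\varepsilon_i$ indicate that $(i,n+1-i)$ is addable, and put $\varepsilon_i=0$ for $i>a$.

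Each row or column has at most one addable box and at most one removable box. Row $1$ always has an addable box. Row $i+1$ has an addable box exactly when row $i$ has a removable box off the diagonal. Column $j+1$ has an addable box off the diagonal exactly when column $j$ has a removable box. Since $\T_p^+\equiv\T_p^-$, we obtain
\[r_1+\varepsilon_1\equiv1,\qquad r_{i+1}+\varepsilon_{i+1}\equiv r_i-d_i,\qquad c_{j+1}-d_{j+1}+\varepsilon_{n-j}\equiv c_j\]
for $1\le i<a$ and $1\le j<n$. As $c_1=d_1$ and $c_n=0$, the last relation gives
\[c_j\equiv d_1+\cdots+d_j\quad(j\le b),\qquad c_{n-i}\equiv\varepsilon_1+\cdots+\varepsilon_i\quad(i\le a).\]
The first two relations then give $r_i\equiv1-c_{n-i}-c_{i-1}$.

Next, $\one_{i-1,i-1}-\one_{i,i}=\T^-_{i-1,i-1}+\T^+_{i,i}$, because both sides indicate that $I$ has exactly $i-1$ nonempty rows. Hence $\Lambda\equiv d_1+\cdots+d_a\equiv c_j$ for $a\le j\le b$. Finally, summing $r_i+c_{i-1}+c_{n-i}\equiv1$ over $i$ gives $2\sum_p\T^-_p-\sum_{j=a}^{b-1}c_j\equiv a$.
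\end{proof}

This computation is in the spirit of the rooks of~\cite{CHHM,DHPP}, which were applied to the trapezoid in~\cite[\S6]{DWYZ}. The real task is to show that $\Lambda$ is $a/n$-mesic.

\subsection{Difference operators}

It costs nothing to work over an arbitrary ring $\KK$ with unity. Fix units $\alpha,\omega\in\KK$. Given units $x_p(t)$ for $p\in P$ and $t\in\mathbb Z$, put $x_{\hat0}=\alpha$, $x_{\hat1}=\omega$, and
\[y_p\coloneqq x_p^{-1},\qquad x_p^\downarrow\coloneqq\sum_{q\lessdot p}x_q,\qquad y_p^\uparrow\coloneqq\sum_{q\gtrdot p}y_q.\]
We call $x$ a \emph{trajectory} if $y_p(t)\,x_p^\downarrow(t-1)\,y_p(t-1)=y_p^\uparrow(t)$ for all $p$ and $t$. For positive real labels, this says that $x(t)=\Row(x(t-1))$. In general it is the recurrence for noncommutative birational rowmotion~\cite{GR2}. Fix a trajectory.

Let $\R$ be the ring of finite sums $\sum_{k\in\mathbb Z}u_kL^k$, where the $u_k$ are sequences $\mathbb Z\to\KK$ and $L$ is the lag operator. Thus $Lu=\tilde uL$, where $\tilde u(t)=u(t-1)$. Constant sequences commute with $L$. Every element of $\R$ is the sum of an even part and an odd part, according to the parity of $k$, and parities add under multiplication. We call an element a \emph{polynomial} if it has no negative powers of $L$. The trajectory condition becomes
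\begin{equation}\label{eq:row}
y_pLx_p^\downarrow y_p=y_p^\uparrow L.
\end{equation}

Set $x_{0,0}=x_{0,1}=\alpha$, and $x_{0,j}=0$ for $j\ge2$. Then $x^\downarrow_{i,i}=x_{i-1,i}$, and $x^\downarrow_{i,j}=x_{i-1,j}+x_{i,j-1}$ for $j>i$. Consider the following recurrence for $z_0,\ldots,z_{a+1}\in\R$:
\begin{equation}\label{eq:diag}
z_{i+1}=z_i+y_{i,i}L^2x_{i-1,i-1}z_{i-1}\qquad(1\le i\le a).
\end{equation}
The coefficient of $z_{i-1}$ is a unit, so any two consecutive terms determine a unique solution. We use two solutions.

The first, $(Q_i)$, starts with $Q_0=L^{-1}$ and $Q_1=1$. Put $Q\coloneqq Q_{a+1}$. By induction, $Q$ is a polynomial of degree $a$ with constant term $1$. Its top term is
\begin{equation}\label{eq:top}
(y_{a,a}L^2x_{a-1,a-1})(y_{a-2,a-2}L^2x_{a-3,a-3})\cdots,
\end{equation}
where the last factor is $y_{2,2}L^2x_{1,1}$ if $a$ is even and $y_{1,1}\alpha L$ if $a$ is odd. In particular, its leading coefficient is a unit.

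The second, $(e_i)$, ends with $e_{a+1}=0$ and $e_a=y_{a,a}L^{2a-1}$. All the $e_i$ are odd. Running~\eqref{eq:diag} backward shows that the lowest term of $x_{i,i}e_i$ is $(-1)^{a-i}L^{2i-1}$ for $0\le i\le a$. Hence
\[X\coloneqq e_1-Le_0\]
is a polynomial whose constant term is a unit and whose odd part is $e_1$.

The coefficients of~\eqref{eq:diag} are even. So the even and odd parts of $(Q_i)$ are the solutions starting with $(0,1)$ and $(L^{-1},0)$. Writing $Q^\odd$ for the odd part of $Q$, linearity gives $0=e_{a+1}=(Q-Q^\odd)e_1+Q^\odd Le_0$, that is,
\begin{equation}\label{eq:QX}
Qe_1=Q^\odd X.
\end{equation}

\subsection{Crossing the trapezoid}

We now extend $(e_i)$ from the diagonal to the whole shape. Put
\[F_{0,0}\coloneqq\alpha e_0,\qquad F_{0,j}\coloneqq(-L)^{j-1}\alpha X\quad(1\le j\le n).\]
For $i=1,\ldots,a$ in turn, put $H_{i,i}\coloneqq e_i$, and for $j=i,\ldots,n-i$ put
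\begin{equation}\label{eq:right}
F_{i,j}\coloneqq x_{i,j}H_{i,j},\qquad H_{i,j+1}\coloneqq H_{i,j}-y_{i,j}LF_{i-1,j}.
\end{equation}
Finally, put $H_{a+1,j}\coloneqq0$ for $a\le j\le b$. The next lemma is the only place in the construction where~\eqref{eq:row} is used.

\begin{lemma}\label{lem:flat}
For $1\le i\le a$, the following identities hold:
\begin{align}
x_{i,j}H_{i+1,j}&=F_{i,j}+LF_{i,j-1}&&(i<j\le n-i),\label{eq:down}\\
(x_{i-1,j}+x_{i,j-1})H_{i,j}&=F_{i-1,j}+F_{i,j-1}&&(i<j\le n+1-i),\label{eq:harm}\\
H_{i,i+1}+y^\uparrow_{i,i}LF_{i,i}&=e_{i+1},\label{eq:first}\\
H_{i,j+1}+y^\uparrow_{i,j}LF_{i,j}&=H_{i+1,j}&&(i<j\le n-i).\label{eq:cross}
\end{align}
\end{lemma}

\begin{proof}
By the definitions, \eqref{eq:down} holds for $i=0$ and $1\le j\le n$. We assume~\eqref{eq:down} in row $i-1$ and prove all four identities in row $i$.

By~\eqref{eq:right}, we have $x_{i,j-1}H_{i,j}=F_{i,j-1}-LF_{i-1,j-1}$. Adding~\eqref{eq:down} at $(i-1,j)$ gives~\eqref{eq:harm}.

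Next, \eqref{eq:down} at $(i-1,i)$ says that $F_{i-1,i}=x_{i-1,i}e_i-Lx_{i-1,i-1}e_{i-1}$. Therefore
\[H_{i,i+1}=e_i+y_{i,i}L^2x_{i-1,i-1}e_{i-1}-y_{i,i}Lx^\downarrow_{i,i}y_{i,i}F_{i,i}=e_{i+1}-y^\uparrow_{i,i}LF_{i,i},\]
by~\eqref{eq:diag} and~\eqref{eq:row}. This is~\eqref{eq:first}.

We prove~\eqref{eq:down} and~\eqref{eq:cross} by induction on $j$. If $(i,i+1)\in P$, then $y^\uparrow_{i,i}=y_{i,i+1}$, so~\eqref{eq:first} is equivalent to~\eqref{eq:down} at $(i,i+1)$. Now suppose that~\eqref{eq:down} holds at $(i,j)$. Combining it with~\eqref{eq:right}, \eqref{eq:harm}, and~\eqref{eq:row} gives
\[H_{i+1,j}-H_{i,j+1}=y_{i,j}L(F_{i,j-1}+F_{i-1,j})=y_{i,j}Lx^\downarrow_{i,j}y_{i,j}F_{i,j}=y^\uparrow_{i,j}LF_{i,j},\]
which is~\eqref{eq:cross}.

It remains to deduce~\eqref{eq:down} at $(i,j+1)$ when $j<n-i$. If $i<a$, then $y^\uparrow_{i,j}=y_{i,j+1}+y_{i+1,j}$ and $H_{i+1,j+1}=H_{i+1,j}-y_{i+1,j}LF_{i,j}$. If $i=a$, then $y^\uparrow_{i,j}=y_{i,j+1}$ and $H_{i+1,j+1}=H_{i+1,j}$. In both cases~\eqref{eq:cross} gives $H_{i+1,j+1}=H_{i,j+1}+y_{i,j+1}LF_{i,j}$, as required.
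\end{proof}

Along the maximal elements of $P$, a second recurrence that respects parity appears. Comparing it with the one on the diagonal is the key step. Put
\[M\coloneqq\omega^{-1}\alpha L^n,\qquad\Phi\coloneqq\sum_{j=1}^{n-1}y_{1,j}\alpha(-L)^j.\]

\begin{lemma}\label{lem:wall}
We have
\[e_1+\Phi X=\begin{cases}-(-1)^bMe_1&\text{if $a$ is even},\\-(-1)^bM(e_1-X)&\text{if $a$ is odd}.\end{cases}\]
\end{lemma}

\begin{proof}
Put $G_i\coloneqq H_{i,n+1-i}$ for $1\le i\le a+1$, so that $G_{a+1}=0$. By~\eqref{eq:right} in the first row, $G_1=e_1+\Phi X$.

The box $(i,n-i)$ is maximal, so $y^\uparrow_{i,n-i}=\omega^{-1}$. Hence
\begin{equation}\label{eq:G}
G_{i+1}=G_i+\omega^{-1}LF_{i,n-i}\qquad(1\le i\le a)
\end{equation}
by~\eqref{eq:cross}, or by~\eqref{eq:first} when $i=a=b$. Define $G_0$ so that~\eqref{eq:G} also holds for $i=0$. Explicitly,
\begin{equation}\label{eq:G0}
G_0-G_1=(-1)^nMX.
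\end{equation}
Adding two consecutive instances of~\eqref{eq:G} and applying~\eqref{eq:harm} gives
\[G_{i+1}=G_{i-1}+\omega^{-1}L(x_{i-1,n+1-i}+x_{i,n-i})G_i\qquad(1\le i\le a).\]

In row $a$, equation~\eqref{eq:down} reads $F_{a,j}=-LF_{a,j-1}$. Since $F_{a,a}=L^{2a-1}$, we get $F_{a,b}=\pm L^{n-1}$, and so $G_a=\pm\omega^{-1}L^n$. Running the last recurrence backward from $G_{a+1}=0$ shows that each $G_i$ is homogeneous of parity $n+a-i$.

In particular, $G_0$ and $G_1$ have opposite parities. By~\eqref{eq:G0}, $G_1$ therefore equals $-(-1)^nM$ times the part of $X$ of parity $a-1$. That part is $e_1$ if $a$ is even and $X-e_1$ if $a$ is odd.
\end{proof}

\begin{prop}\label{prop:divide}
The operator $1+(-1)^bM$ belongs to the left ideal $\R Q$.
\end{prop}

\begin{proof}
Write $N=1+(-1)^bM$. Lemma~\ref{lem:wall} shows that $Ne_1\in\R X$. Put $\psi\coloneqq e_a^{-1}Q_a$. The sequences $(e_i\psi)$ and $(Q_i)$ both satisfy~\eqref{eq:diag}, and they agree modulo $\R Q$ at $i=a$ and $i=a+1$. Running the recurrence backward, we see that they agree modulo $\R Q$ for all $i$.

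Thus $e_1\psi-1\in\R Q$. Also $X\psi\in\R Q$, because $Q_1-LQ_0=0$. It follows that
\[N=Ne_1\psi-N(e_1\psi-1)\in\R X\psi+\R Q\subseteq\R Q.\qedhere\]
\end{proof}

\subsection{Periodicity}

\begin{thm}\label{thm:period}
Over any ring, every trajectory on $T(a,b)$ satisfies
\[x_p(t+n)=\alpha\omega^{-1}\,x_p(t)\,\alpha^{-1}\omega\qquad(p\in P,\ t\in\mathbb Z).\]
In particular, birational rowmotion satisfies $\Row^{a+b}=\mathrm{id}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:divide}, $Q(1+(-1)^bM)\in\R Q$. Hence $M^{-1}QM=UQ$ for some $U\in\R$. The left side is a polynomial of degree $a$ with constant term $1$, and both extreme coefficients of $Q$ are units. Comparing extreme terms gives $U=1$. So $M$ commutes with $Q$. Conjugation by $M$ preserves degrees, so $M$ also commutes with $Q^\odd$.

Now work in the ring of polynomials modulo the two-sided ideal generated by $L^n$. There $Q$ and $X$ are invertible, and $e_1+\Phi X=0$ by Lemma~\ref{lem:wall}. By~\eqref{eq:QX}, we have $\Phi=-Q^{-1}Q^\odd$ in this quotient. Conjugation by $M$ acts on the quotient and fixes the right side. Since $\Phi$ has degree less than $n$, it follows that $M$ commutes with each coefficient $y_{1,j}\alpha$. This is the claimed identity for $p=(1,j)$.

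Finally, $\alpha\omega^{-1}x_p(t-n)\alpha^{-1}\omega$ is also a trajectory, with the same $\alpha$ and $\omega$, and we have shown that it agrees with $x$ in the first row. A trajectory is determined by its first row, since~\eqref{eq:row} at $(i,j)$ expresses $y_{i+1,j}$ in terms of rows $1,\ldots,i$. So the two trajectories coincide.
\end{proof}

The commutative case of Theorem~\ref{thm:period} was conjectured by Williams (see~\cite{GR1}) and first proved by Johnson and Liu~\cite{JL}, who used an equivariant map to the rectangle. Up to duality, the noncommutative formula is the one conjectured by Grinberg and Roby~\cite[Conjecture~13.8]{GR2}. They assume only that $n$ steps of rowmotion are defined, whereas we assume that the orbit is defined at all times.

\subsection{Homomesy}

The following result contains Theorem~\ref{thm:main}.

\begin{thm}\label{thm:refined}
For $P=T(a,b)$, under every $\Row_\sigma$ and at all three levels:
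\begin{enumerate}
\item the statistic $\Lambda$ is $a/(a+b)$-mesic;
\item the column statistic $\sum_i\T^-_{i,j}$ is $a/(a+b)$-mesic for each $a\le j\le b$;
\item antichain cardinality is $ab/(a+b)$-mesic.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\KK=\RR$ and a positive trajectory. The ring $\R$ acts on real sequences by $(L\chi)(t)=\chi(t-1)$. Write $Q=1+q_1L+\cdots+q_aL^a$.

The equation $Q\chi=0$ is a linear recurrence of order $a$, and any $a$ consecutive values of a solution may be chosen freely. The companion matrix taking $(\chi(t-1),\ldots,\chi(t-a))$ to $(\chi(t),\ldots,\chi(t-a+1))$ has determinant $\pm q_a(t)$. By Proposition~\ref{prop:divide}, every solution satisfies
\[\chi(t)=-(-1)^b(\alpha/\omega)\,\chi(t-n).\]
So the product of $n$ consecutive companion matrices is the scalar matrix $\pm\alpha/\omega$. Since $q_a(t)>0$, taking determinants gives $\prod_{t=1}^nq_a(t)=(\alpha/\omega)^a$.

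By Theorem~\ref{thm:period}, the time shifts in~\eqref{eq:top} do not affect a product over $n$ consecutive times. Hence
\begin{equation}\label{eq:Lambda}
\prod_{t=1}^n\Lambda^{\B}(x(t))=\prod_{t=1}^n\ \prod_{\substack{1\le i\le a\\a-i\text{ even}}}\frac{x_{i,i}(t)}{x_{i-1,i-1}(t)}=\prod_{t=1}^nq_a(t)^{-1}=(\omega/\alpha)^a.
\end{equation}
As $\Lambda^{\B}$ is a Laurent monomial in the labels, Lemma~\ref{lem:recomb} extends both~\eqref{eq:Lambda} and $n$-periodicity to every $\Row_\sigma$. This proves (1) at the birational level.

For a real labeling $\pi$, apply these identities to the labeling $e^{K\pi}$ with boundary labels $e^{K\alpha}$ and $e^{K\omega}$. Take logarithms, divide by $K$, and let $K\to\infty$. This gives periodicity and (1) at the PL level, and hence at the combinatorial level.

The trapezoid satisfies the hypothesis of Lemma~\ref{lem:lift}, so the relations of Lemma~\ref{lem:reduce} hold at all three levels. With Lemma~\ref{lem:striker}, they give (2), and they show that antichain cardinality has average $\frac12\big(a+(b-a)\frac an\big)=\frac{ab}n$.
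\end{proof}

\section{The chain of $V$'s}\label{sec:V}

Throughout this section, $P=V(m)$ and $h=m+2$. We write $u_+\coloneqq\max(u,0)$.

\subsection{Coordinates}

Consider a finite orbit of PL $\Row_\sigma$. (All orbits are finite, by~\cite{Ad} and Lemma~\ref{lem:recomb}.) Adding $K(\rk(p)+1)$ to each label $\pi(p)$ and $Kh$ to $\omega$ commutes with the toggles. It increases both $\sum_p\T_p^{-,\PL}$ and $\frac{3m}h(\omega-\alpha)$ by $3mK$. Taking $K$ large and then translating all labels, we may assume that $\alpha=0$, that $\omega=\ell>0$, and that our labelings are order-preserving with values in $[0,\ell]$. Toggles preserve this property.

By Lemma~\ref{lem:striker}, antichain cardinality has the same average as
\begin{equation}\label{eq:flux}
\sum_{i=1}^m\big(\T^{+,\PL}_{(A,i)}+\T^{-,\PL}_{(B,i)}+\T^{-,\PL}_{(C,i)}\big)=\pi(A,m)+2\ell-\pi(B,1)-\pi(C,1).
\end{equation}
This is affine in the labels. By Lemma~\ref{lem:recomb}, it therefore suffices to treat a periodic sequence with $\pi_{t+1}=\Row(\pi_t)$.

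At time $t$, and for $1\le k\le m$, put
\[A_k\coloneqq\ell-\pi_t(A,m+1-k),\qquad B_{k+1}\coloneqq\ell-\pi_{t+1}(B,m+1-k).\]
Also put $A_0=B_0=B_1=0$ and $A_{h-1}=A_h=B_h=\ell$. Define $C_k$ in the same way as $B_k$. For $1\le k\le h$, let
\[u_k\coloneqq A_k-A_{k-1},\qquad X_k\coloneqq A_{k-1}-B_k,\qquad Y_k\coloneqq A_{k-1}-C_k.\]
These numbers are nonnegative, because rowmotion can be performed by toggling all the $(B,i)$ and $(C,i)$ first, and the intermediate labeling is order-preserving. Note that $X_1=Y_1=X_h=Y_h=0$.

A prime will denote the value at time $t+1$. For $1\le k<h$, the toggle rules read
\[A'_k+A_k=A_{k+1}+\max(A'_{k-1},B_{k+1},C_{k+1}),\qquad B'_k+B_k=B'_{k-1}+\min(B_{k+1},A'_{k-1}),\]
and similarly for $C$. For $1\le k\le h$, put
\[w_k\coloneqq A_k-A'_{k-1},\qquad r_k\coloneqq B_k-B'_{k-1},\qquad s_k\coloneqq C_k-C'_{k-1}.\]
Then $w_1=u_1=A_1$ and $r_1=s_1=0$. For $1\le k<h$, substitution in the toggle rules gives
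\begin{align}
w_{k+1}&=\min(w_k,X_{k+1},Y_{k+1}),&r_{k+1}&=r_k+(w_k-X_{k+1})_+,\label{eq:wr}\\
u'_k&=u_{k+1}+w_k-w_{k+1},&X'_k&=r_{k+1}+X_{k+1}-w_k=r_k+(X_{k+1}-w_k)_+.\label{eq:uX}
\end{align}
The same formulas hold with $(s,Y)$ in place of $(r,X)$.

\subsection{Double arcs}

For $1\le i<j\le h$, let $D_{i,j}$ be the length of the interval of all $z\in(0,u_i)$ such that
\begin{equation}\label{eq:arc}
X_j<X_i+z,\qquad Y_j<Y_i+z,\qquad\text{and}\qquad X_i+z<X_k,\quad Y_i+z<Y_k\quad\text{for all }i<k<j.
\end{equation}
These lengths are a continuous version of the double arcs in Adenbaum's proof of periodicity~\cite{Ad}, which builds on the work of Hopkins and Rubey on Kreweras words~\cite{HR}. We prove directly the one property that we need.

By~\eqref{eq:wr}, we have $D_{1,j}=(w_{j-1}-\max(X_j,Y_j))_+$. This is the smaller of $r_j-r_{j-1}$ and $s_j-s_{j-1}$, while $w_{j-1}-w_j$ is the larger. Consequently,
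\begin{equation}\label{eq:sum}
w_k+r_k+s_k=A_1+\sum_{j=2}^kD_{1,j}.
\end{equation}

\begin{lemma}\label{lem:rotate}
We have $D'_{i-1,j-1}\ge D_{i,j}$ for $2\le i<j\le h$, and $D'_{j-1,h}\ge D_{1,j}$ for $2\le j\le h$.
\end{lemma}

\begin{proof}
We check the conditions on $X$; those on $Y$ are symmetric.

Let $i\ge2$, and let $z\in(0,u_i)$ satisfy~\eqref{eq:arc}. For $i<k<j$ we have $X_k>X_i\ge w_i$ and $Y_k>Y_i\ge w_i$. So $w_k=w_i$ and $r_k=r_i$ for $i\le k<j$. Put $z'\coloneqq z+w_{i-1}-w_i$. By~\eqref{eq:uX}, we have $0<z'<u'_{i-1}$ and
\[X'_{i-1}+z'=r_i+(X_i+z-w_i),\qquad X'_{k-1}=r_i+(X_k-w_i)_+\quad(i<k\le j).\]
Since $X_i+z-w_i>0$, the number $z'$ satisfies~\eqref{eq:arc} for the pair $(i-1,j-1)$ at time $t+1$. This proves the first inequality.

For the second, let $0<z<D_{1,j}$. Then $z<w_{j-1}-w_j\le u'_{j-1}$. Also $X_j<w_{j-1}$, so $X'_{j-1}=r_{j-1}$. For $j\le k<h$, we have
\[X'_k\ge r_k\ge r_j\ge r_{j-1}+D_{1,j}>X'_{j-1}+z,\]
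whereas $X'_h=0<X'_{j-1}+z$. So $z$ satisfies~\eqref{eq:arc} for the pair $(j-1,h)$ at time $t+1$.
\end{proof}

\subsection{Homomesy}

\begin{proof}[Proof of the PL statement in Theorem~\ref{thm:V}]
Let $\langle\,\cdot\,\rangle$ denote the average over a period. Lemma~\ref{lem:rotate} says that $\langle D_{i,j}\rangle$ weakly increases when the pair $\{i,j\}$ is rotated one step backward modulo $h$. Rotation has finite order, so $\langle D_{i,j}\rangle$ is invariant under it. In particular, the numbers $\delta_k\coloneqq\langle D_{1,k+1}\rangle$ satisfy $\delta_k=\delta_{h-k}$ for $1\le k<h$.

Put $S_k\coloneqq A_k+B_k+C_k$ and $\mu_k\coloneqq\langle S_k-S_{k-1}\rangle$. The left side of~\eqref{eq:sum} is $S_k-S'_{k-1}$, so
\[\mu_k=\langle A_1\rangle+\delta_1+\cdots+\delta_{k-1}.\]
The symmetry of the $\delta_k$ now shows that $\mu_k+\mu_{h+1-k}$ does not depend on $k$. Since $\mu_1+\cdots+\mu_h=3\ell$, its value is $6\ell/h$. The average of~\eqref{eq:flux} is therefore
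\[\langle\ell-A_1+B_{h-1}+C_{h-1}\rangle=\langle S_{h-1}-S_1\rangle=3\ell-\mu_h-\mu_1=\frac{3m}{m+2}\,\ell.\qedhere\]
\end{proof}

At the combinatorial level, the homomesy of~\eqref{eq:flux} is due to Plante and Roby~\cite{PlR}.

\subsection{Failure at the birational level}

\begin{proof}[Proof of the birational statement in Theorem~\ref{thm:V}]
Take $m=3$ and $\alpha=\omega=1$. We construct a fixed point at which $\prod_p\T_p^{-,\B}\ne1$.

Give each cover $p\lessdot q$ the weight $\pi(p)/\pi(q)$. Then $\pi$ is fixed by all toggles exactly when the weights form a conserved flow. Moreover, $\T_p^{-,\B}$ is the reciprocal of the flow leaving $p$.

Let $v\in(1.24,1.25)$ satisfy $(2v^2-1)^2=2+2v$; the two sides change order on this interval. Along the following paths, assign $\kappa$ times the listed weights:
\begin{align*}
\hat0\to(A,1)\to(A,2)\to(A,3)&\colon\quad 4v^2+2v,\quad 2+2v,\quad 2v;\\
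(B,1)\to(B,2)\to(B,3)\to\hat1&\colon\quad 2v^2-1,\quad 2v^2,\quad 2v^2+v.
\end{align*}
To the covers $(A,i)\to(B,i)$ for $i=1,2,3$, assign $\kappa$ times $2v^2-1$, $1$, and $v$, respectively. Treat $C$ in the same way as $B$.

This flow is conserved. Every path from $\hat0$ to $\hat1$ has product $8\kappa^5v^4(1+v)(2v+1)^2$, and we choose $\kappa>0$ to make this product $1$. The weights then come from a labeling $\pi$ with $\alpha=\omega=1$, and $\pi$ is fixed by rowmotion. Multiplying the nine outflows gives
\[\prod_p\T_p^{-,\B}(\pi)=\frac{1}{64\kappa^9v^8(1+v)^2(2v+1)^3}=\kappa(2v+1).\]
The fifth power of this number is $(2+v^{-1})^3/(8v(1+v))$. This expression decreases in $v$ and is already less than $1$ at $v=1.24$.
\end{proof}

\section{Final remarks and future directions}\label{sec:final}

\subsection{A model for the trapezoid}

For a positive trajectory, restrict the solutions of $Q\chi=0$ to $n$ consecutive times. This gives a point of the Grassmannian $\mathrm{Gr}(a,n)$, on which rowmotion acts by a twisted cyclic shift. By the proof of Theorem~\ref{thm:period}, the point determines the trajectory.

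For the rectangle, such a model underlies the proof of periodicity by Grinberg and Roby~\cite{GR1}, which follows an idea of Volkov. The link between Grassmannians and difference operators with (anti)periodic solutions is developed in~\cite{MOST}. It would be interesting to compare our model with the map of Johnson and Liu.

\subsection{Other homomesies}

We have not classified the homomesies of the trapezoid. For $3\le a<b$, is every birational homomesy in the span of $1$, the $\one_p$, and the $\T_p^\pm$ a linear combination of $1$, $\Lambda$, and the $\T_p$?

\subsection{More about birational rowmotion}

Can Theorem~\ref{thm:period} be proved under the weaker hypothesis of~\cite[Conjecture~13.8]{GR2}? Also, a piecewise-linear map has many subtraction-free lifts, and our counterexample concerns only the standard one. Is there another lift of rowmotion on $V(m)$ that retains both periodicity and homomesy?

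\end{document}
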